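\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A simple proof that centred sets minimise the number of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kleitman conjectured that, among all families of a given number of subsets of an $n$-element set, the fewest chains of length $k$ occur in a family whose members have sizes as close to $n/2$ as possible. Samotij proved this, determined the extremal families whenever the minimum is positive, and extended both results to a class of posets that includes the lattices of subspaces of finite vector spaces. We give a simple proof of his theorem in its full generality. After averaging over maximal chains, we charge every chain to its least element. A term-by-term comparison then shows that a gap in an optimal set of ranks can be closed at no cost, which leaves only intervals of ranks to consider.
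\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

By a theorem of Sperner~\cite{Sp28}, a family of subsets of an $n$-element set that is larger than the middle level contains two comparable sets. Erd\H{o}s~\cite{Er45} showed, more generally, that a family larger than the $k-1$ middle levels together contains a \emph{$k$-chain}, that is, distinct sets $A_1 \subset \dotsb \subset A_k$. Kleitman~\cite{Kl68} proved that the number of $2$-chains in a family of a given size is minimised by filling the levels one at a time, from the middle outwards, and he conjectured that the same holds for $k$-chains. Partial results were obtained by Das, Gan, and Sudakov~\cite{DaGaSu15}, by Dove, Griggs, Kang, and Sereni~\cite{DoGrKaSe14}, and by Balogh and Wagner~\cite{BaWa18}. The conjecture was settled by Samotij~\cite{Sa19}, who also described the extremal families, as had been done for $k=2$ in~\cite{DaGaSu15}.

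Following~\cite{Sa19}, call a family $\cA$ of subsets of an $n$-element set \emph{centred} if it has two properties:
\begin{enumerate}[label={(\roman*)}]
\item
  \label{item:centred-1}
  Along with each of its members, $\cA$ contains all sets whose size is strictly closer to $n/2$.
\item
  \label{item:centred-2}
  Whenever $i < n/2$ and each of the levels $i$ and $n-i$ has members both in and outside $\cA$, either no comparable pair from these two levels has both its members in $\cA$, or no such pair has both its members outside $\cA$.
\end{enumerate}
Replacing size with dimension defines centred families of subspaces of an $n$-dimensional space.

\begin{thm}[Samotij~\cite{Sa19}]
  \label{thm:Kleitman}
  Let $P$ consist of all subsets of a finite set, or of all subspaces of a finite vector space. For every $k \ge 1$, a centred family in $P$ has no more $k$-chains than any other family of the same size. If $k \ge 2$ and it has at least one $k$-chain, then it has strictly fewer than any non-centred family of that size.
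\end{thm}

For subspaces, the problem was first considered by Noel, Scott, and Sudakov~\cite{NoScSu18}, and the minimum for $k = 2$ was found by Balogh, Pet\v{r}\'{\i}\v{c}kov\'a, and Wagner~\cite{BaPeWa}. Theorem~\ref{thm:Kleitman} is a special case of the main result of~\cite{Sa19}, stated below as Theorem~\ref{thm:main}. Our purpose is to give a simple, self-contained proof of that result, including its description of the extremal sets.

The proof in~\cite{Sa19} uses a random maximal chain and Jensen's inequality to reduce the problem to unions of full levels. Most of the work lies in this remaining case. It is handled by passing to fractionally occupied levels and iterating a compression operator, which is analysed by reflecting a block of ranks. Recently, Li and Wu~\cite[Section~6]{LiWu26} gave a shorter proof of Kleitman's conjecture. They pass to an unconstrained minimisation problem over all families of sets and solve it using symmetrisation and paired compressions, which are defined in terms of the ground set.

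The present proof needs no fractional levels and never compresses a family of sets. We keep the random chain of~\cite{Sa19}, an idea that goes back through~\cite{NoScSu18} to Lubell~\cite{Lu66}. We remove the constraint on the size with a Lagrange multiplier, and so arrive, like Li and Wu, at an unconstrained problem. The basic monotonicity properties of level sizes and chain counts that we use, and reprove, also appear in~\cite{Sa19}. The new point is this. If each chain is charged to its least element, then the objective function has one term for each level, and at an optimum \emph{every term is a product of two nonnegative factors, neither of which decreases when levels in the lower half are pushed up into a gap}. This observation replaces the compression arguments, and it is as easy in a general poset as in the boolean lattice.

Section~\ref{sec:sketch} presents the argument for Kleitman's conjecture alone; nothing later depends on it. Section~\ref{sec:definitions} states the general theorem and deduces Theorem~\ref{thm:Kleitman} from it. In Section~\ref{sec:derivation}, we derive the general theorem from one lemma and a reformulation of the definition of a centred set. Both are proved in Section~\ref{sec:proofs}.

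\section{An outline of the proof of Kleitman's conjecture}
\label{sec:sketch}

Fix $k \ge 2$ and a real number $\lambda$, and let $c_k(\cA)$ be the number of $k$-chains in $\cA$. For $I \subseteq \{0, \dotsc, n\}$, let $P_I$ be the family of all sets with sizes in $I$ and put $f(I) = \lambda |P_I| - c_k(P_I)$. If $T$ is the set of sizes at which a uniformly random maximal chain meets $\cA$, then linearity of expectation gives $\lambda|\cA| - c_k(\cA) = \Ex[f(T)]$. We therefore look for the maximum of $f$.

Counting chains by their least members, we get
\[
  f(I) = \sum_{i \in I} \binom{n}{i} \big(\lambda - d(i,I)\big), \quad \text{where} \quad d(i,I) = \sum_{\substack{i = i_1 < \dotsb < i_k \\ i_2, \dotsc, i_k \in I}} \binom{n-i}{i_2-i_1, \dotsc, i_k-i_{k-1}, n-i_k}.
\]
Let $I$ be a maximiser. No term of $f(I)$ is negative, since otherwise we would gain by deleting its index from $I$. Suppose that $I$ has a gap at $g$; by complementation, we may assume that $g \le n/2$. Add one to every element of $I$ below $g$. The factors $\binom{n}{i}$ do not decrease. The multinomial coefficients do not increase, because none of their lower entries does. The new set is thus a maximiser too, and by repeating this we find a maximiser that is an interval.

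Now take this interval apart, each time removing an end that is farthest from $n/2$. Put $p_t = \lfloor (n-t)/2 \rfloor$ and $\lambda_t = d(p_t, \{p_t, \dotsc, p_t+t\})$. When $t+1$ levels remain, the one being removed has at most $\binom{n}{p_t}$ sets, and each of them lies in at least $\lambda_t$ of the remaining $k$-chains. Hence every family $\cA$ satisfies
\[
  \lambda|\cA| - c_k(\cA) \le \sum_{t=0}^n \binom{n}{p_t} \max\{\lambda - \lambda_t, 0\}.
\]
When the levels are filled from the middle outwards, the $(t+1)$st level has $\binom{n}{p_t}$ sets and each of them creates exactly $\lambda_t$ new $k$-chains. As $\lambda_0 \le \dotsb \le \lambda_n$, a family obtained by stopping in the $(\ell+1)$st level attains the above bound for $\lambda = \lambda_\ell$. No family of the same size can therefore have fewer $k$-chains.

\section{Definitions and the general theorem}
\label{sec:definitions}

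\subsection{Posets}

We write $[p,q]$ for the set of integers $i$ with $p \le i \le q$ and call such sets, including the empty one, \emph{intervals}. For a subset $A$ of a finite poset $P$, let $c_k(A)$ be the number of $k$-element chains in $A$.

The poset $P$ is \emph{homogeneous} if its automorphisms act transitively on its maximal chains. All maximal chains then have the same number of elements, which we always denote by $n+1$. The \emph{rank} $r(x) \in [0,n]$ is the number of elements below $x$ in any maximal chain through $x$. We let $P_i$ be the \emph{level} of all elements of rank $i$ and put $P_I = \bigcup_{i \in I} P_i$. A subset of $P$ is \emph{centred} if it satisfies~\ref{item:centred-1} and~\ref{item:centred-2} with rank in place of size.

Automorphisms preserve ranks and every chain extends to a maximal one. In a homogeneous poset, the automorphisms therefore act transitively on the chains with any given set of ranks. In particular, for $i < j$, all elements of $P_i$ lie below the same positive number $u(i,j)$ of elements of $P_j$. Since $x \prec y \prec z$ implies $x \prec z$, we have
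\begin{equation}
  \label{eq:transitive}
  u(i+1,j) \le u(i,j) \qquad \text{whenever $j \ge i+2$}.
\end{equation}

\begin{dfn}
  A homogeneous poset is \emph{symmetric} if it is isomorphic to its reverse. It is \emph{descending} if
  \begin{equation}
    \label{eq:descending}
    u(i+1,j+1) \le u(i,j) \qquad \text{whenever $0 \le i < j < n$},
  \end{equation}
  and \emph{strictly descending} if all the inequalities~\eqref{eq:descending} are strict.
\end{dfn}

An isomorphism between $P$ and its reverse maps $P_i$ onto $P_{n-i}$. Thus, in a symmetric poset, each element of $P_j$ lies above exactly $u(n-j,n-i)$ elements of $P_i$ when $i < j$.

\subsection{The general theorem}

We can now state the result in full.

\begin{thm}[Samotij~\cite{Sa19}]
  \label{thm:main}
  Let $P$ be a finite poset that is homogeneous, symmetric, and descending, and let $k \ge 1$. If $A, B \subseteq P$ have the same size and $B$ is centred, then $c_k(A) \ge c_k(B)$. If, in addition, $P$ is strictly descending, $k \ge 2$, and $c_k(A) = c_k(B) > 0$, then $A$ is centred.
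\end{thm}

Both posets in Theorem~\ref{thm:Kleitman} satisfy these assumptions. Permutations and invertible linear maps show that they are homogeneous. Complements and orthogonal complements (for a nondegenerate bilinear form) show that they are symmetric. Finally, $u(i,j)$ counts the $(j-i)$-element subsets of an $(n-i)$-element set, or the $(j-i)$-dimensional subspaces of an $(n-i)$-dimensional space. Of these, $u(i+1,j+1)$ counts only those that avoid a fixed point, or lie in a fixed hyperplane, so~\eqref{eq:descending} is strict.

\section{The key lemma and the derivation of Theorem~\ref{thm:main}}
\label{sec:derivation}

From now on, $P$ is homogeneous, symmetric, and descending. As $c_1(A) = |A|$, we may also assume that $k \ge 2$.

\subsection{The key lemma}

An interval is \emph{centred} if it is empty or equals $[p,q] \subseteq [0,n]$ with $|p+q-n| \le 1$. For $\ell \in [0,n]$, let $\cI_\ell$ be the collection of centred intervals with $\ell$ or $\ell+1$ elements. The \emph{traces} of a set $A \subseteq P$ are the sets $r(A \cap C)$, where $C$ is a maximal chain of $P$. The following fact restates~\ref{item:centred-1} and~\ref{item:centred-2} in these terms; its `if' part is also used in~\cite{Sa19}.

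\begin{fact}
  \label{fact:traces}
  A set $A \subseteq P$ is centred if and only if there is an $\ell \in [0,n]$ such that all traces of $A$ belong to $\cI_\ell$.
\end{fact}

\begin{lemma}
  \label{lemma:key}
  For every $\ell \in [0,n]$, there is a number $\lambda$ such that the function
  \[
    f(I) = \lambda |P_I| - c_k(P_I), \qquad I \subseteq [0,n],
  \]
  attains its maximum at every member of $\cI_\ell$. If $P$ is strictly descending and $\ell \ge k-1$, then $f$ has no other maximisers.
\end{lemma}

\subsection{Derivation of Theorem~\ref{thm:main}}

Given these two statements, the theorem follows by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $C$ be a uniformly random maximal chain and let $T_A = r(A \cap C)$. For a nonempty $J \subseteq [0,n]$, let $N_J$ be the number of chains in $P$ whose set of ranks is $J$. By homogeneity, $C \cap P_J$ is uniformly distributed among these chains, so exactly $N_J \Pr(J \subseteq T_A)$ of them lie in $A$. Summing over all $J$ of size $j$ gives $c_j(A) = \Ex[c_j(P_{T_A})]$, and likewise for $B$.

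  By Fact~\ref{fact:traces}, all traces of $B$ lie in some $\cI_\ell$. Take $\lambda$ and $f$ from Lemma~\ref{lemma:key}. The above identity, with $j = 1$ and $j = k$, yields
  \begin{equation}
    \label{eq:average}
    \lambda|A| - c_k(A) = \Ex[f(T_A)] \le \max f = \Ex[f(T_B)] = \lambda|B| - c_k(B).
  \end{equation}
  Since $|A| = |B|$, this proves the first assertion.

  Under the assumptions of the second assertion, some trace of $B$ has at least $k$ elements, so $\ell \ge k-1$. Moreover, equality holds in~\eqref{eq:average}, so every trace of $A$ maximises $f$. By Lemma~\ref{lemma:key}, all these traces lie in $\cI_\ell$, and by Fact~\ref{fact:traces}, the set $A$ is centred.
\end{proof}

\section{The proofs}
\label{sec:proofs}

We begin with the restatement of the definition.

\begin{proof}[Proof of Fact~\ref{fact:traces}]
  If $A$ has no elements of rank other than $n/2$, then both conditions hold, with $\ell = 0$. Otherwise, let $i < n/2$ be the least index such that $A$ meets $P_i \cup P_{n-i}$ and put $K = [i+1,n-i-1]$. Property~\ref{item:centred-1} says precisely that $P_K \subseteq A$. The condition on traces implies this inclusion as well. Indeed, some trace contains $i$ or $n-i$ and, being centred, properly contains $K$. Every trace then has at least $|K|$ elements and, being centred, contains $K$.

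  We may thus assume that $P_K \subseteq A$. Each trace now consists of $K$ and none, one, or both of $i$ and $n-i$, and so it is a centred interval. The condition on traces fails exactly when both $K$ and $K \cup \{i,n-i\}$ occur, that is, when one comparable pair in $P_i \times P_{n-i}$ lies outside $A$ and another lies inside $A$. As no other level is partly filled, this is exactly the failure of~\ref{item:centred-2}.
\end{proof}

Next, we record two consequences of~\eqref{eq:descending}. The second is needed only for the case of equality.

\begin{fact}
  \label{fact:levels}
  Let $1 \le g \le n/2$.
  \begin{enumerate}[label={(\alph*)}]
  \item
    \label{item:unimodal}
    We have $|P_{g-1}| \le |P_g|$, with strict inequality if $P$ is strictly descending.
  \item
    \label{item:two-steps}
    If $P$ is strictly descending and $g < n/2$, then $u(g,g+1) < u(g-1,g+1)$.
  \end{enumerate}
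\end{fact}

\begin{proof}
  Counting comparable pairs gives $|P_{g-1}| \cdot u(g-1,g) = |P_g| \cdot u(n-g,n-g+1)$. As $g-1 < n-g$, part~\ref{item:unimodal} follows from~\eqref{eq:descending}.

  For~\ref{item:two-steps}, fix $x \prec z$ of ranks $g-1$ and $g+1$. The level $P_g$ has $u(g-1,g)$ elements above $x$, but only $u(n-g-1,n-g) < u(g-1,g)$ elements below $z$. Hence some $y \in P_g$ is above $x$ and not below $z$. The elements of $P_{g+1}$ above $x$ include all those above $y$, and $z$ in addition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
  For $i \in I \subseteq [0,n]$, the number of $k$-chains in $P_I$ whose least element is a given member of $P_i$ is
  \begin{equation}
    \label{eq:d}
    d(i,I) = \sum_{\substack{i = i_1 < \dotsb < i_k \\ i_2, \dotsc, i_k \in I}} u(i_1,i_2) \dotsm u(i_{k-1},i_k).
  \end{equation}
  Whatever the value of $\lambda$, we therefore have
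  \begin{equation}
    \label{eq:f}
    f(I) = \sum_{i \in I} |P_i| \big(\lambda - d(i,I)\big).
  \end{equation}
  Since $P$ is symmetric, the \emph{reflection} $I \mapsto n-I$ preserves $f$. It also preserves $\cI_\ell$.

  Write $D(p,t) = d(p,[p,p+t])$, which is positive exactly when $t \ge k-1$. By~\eqref{eq:d} and~\eqref{eq:descending},
  \begin{equation}
    \label{eq:D}
    D(p,t-1) \le D(p,t) \qquad \text{and} \qquad D(p+1,t) \le D(p,t).
  \end{equation}
  When $t \ge k-1$, the first inequality is strict, and so is the second if $P$ is strictly descending. For $t \in [0,n]$, put $p_t = \lfloor (n-t)/2 \rfloor$ and $\lambda_t = D(p_t,t)$. As $p_t \le p_{t-1}$, it follows from~\eqref{eq:D} that $\lambda_{t-1} \le \lambda_t$, strictly if $t \ge k-1$. We choose $\lambda = \lambda_\ell$.

  \medskip
  \noindent
  \textbf{Step 1. Some maximiser is an interval.}
  Suppose that $I$ maximises $f$ and that $g \notin I$ satisfies $\min I < g < \max I$. After a reflection, we may assume that $g \le n/2$. For $i \in I$, let $i' = i+1$ if $i < g$ and $i' = i$ if $i > g$. This is an increasing bijection from $I$ onto a set $I'$. We claim that, for every $i \in I$,
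  \begin{equation}
    \label{eq:termwise}
    |P_{i'}| \ge |P_i| \qquad \text{and} \qquad \lambda - d(i',I') \ge \lambda - d(i,I) \ge 0.
  \end{equation}
  The first inequality follows from Fact~\ref{fact:levels}\ref{item:unimodal}. The second follows from~\eqref{eq:d}, since~\eqref{eq:transitive} and~\eqref{eq:descending} give $u(i',j') \le u(i,j)$ for all $i < j$ in $I$. If the third failed, then deleting $i$ from $I$ would remove a negative term from~\eqref{eq:f} and decrease no other term, contrary to the maximality of $f(I)$.

  By~\eqref{eq:termwise}, the set $I'$ is also a maximiser, and the sums~\eqref{eq:f} for $I$ and $I'$ agree term by term. Since $\max I' - \min I' < \max I - \min I$, repeating this operation leads to an interval.

  \medskip
  \noindent
  \textbf{Step 2. The members of $\cI_\ell$ are maximisers.}
  Put $w_t = |P_{p_t}| \cdot \max\{\lambda - \lambda_t, 0\}$ and $M = w_0 + \dotsb + w_n$, noting that $w_t = 0$ for $t \ge \ell$. Let $I = [p,p+t]$ be a nonempty interval. After a reflection, we may assume that $p \le p_t$, with equality exactly when $I$ is centred. Then $|P_p| \le |P_{p_t}|$ and $D(p,t) \ge \lambda_t$, so
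  \begin{equation}
    \label{eq:peel}
    f(I) - f(I \setminus \{p\}) = |P_p| \big(\lambda - D(p,t)\big) \le w_t.
  \end{equation}
  As $f(\emptyset) = 0$, induction gives $f(I) \le w_0 + \dotsb + w_t \le M$. Thus $\max f \le M$, by Step~1. If $I$ is centred and $t \le \ell$, then equality holds in~\eqref{eq:peel} and $I \setminus \{p\}$ is again centred. Hence $f(I) = M$ for every $I \in \cI_\ell$, which proves the first assertion.

  \medskip
  \noindent
  \textbf{Step 3. There are no other maximisers.}
  Assume now that $P$ is strictly descending and $\ell \ge k-1$. Then $\lambda > 0$, $w_{\ell-1} > 0$, and $\lambda_t > \lambda$ for all $t > \ell$.

  Suppose first that a maximiser is an interval. It is nonempty, as $M > 0$, so we may write it as $[p,p+t]$ and assume that $p \le p_t$. For its value to reach $M$, we need $t \ge \ell-1$ and equality in~\eqref{eq:peel}. The latter gives $\lambda_t \le D(p,t) \le \lambda$, so $t \le \ell$. If $p < p_t$, then~\eqref{eq:peel} would be strict: for $t = \ell-1$ because $|P_p| < |P_{p_t}|$, and for $t = \ell$ because $D(p,\ell) > \lambda$. The interval thus belongs to $\cI_\ell$.

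  Finally, suppose that some maximiser is not an interval. Apply Step~1 to it and consider the last operation, which turns a maximiser $I$ with a gap at $g \le n/2$ into an interval $I'$. Then $g-1, g+1 \in I$ and, as we have just seen, $I' \in \cI_\ell$. The term of $g-1$ in $f(I)$ equals the term of $g$ in $f(I')$. Since $|P_{g-1}| < |P_g|$, the inequalities~\eqref{eq:termwise} force
  \begin{equation}
    \label{eq:tight}
    d(g-1,I) = d(g,I') = \lambda.
  \end{equation}
  Let $t = \max I' - g \le \ell$. Then $D(g,t) = \lambda > 0$, so $t \ge k-1$. Moreover, $g \le p_\ell < n/2$, as $g > p_\ell$ would give $D(g,t) < D(p_\ell,t) \le \lambda$. By Fact~\ref{fact:levels}\ref{item:two-steps}, the term of $d(g,I')$ indexed by $g, g+1, \dotsc, g+k-1$ is strictly smaller than the corresponding term of $d(g-1,I)$. As shown in Step~1, none of the other terms exceeds its counterpart. This contradicts~\eqref{eq:tight}.
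\end{proof}

\begin{thebibliography}{99}

\bibitem{BaPeWa}
J.~Balogh, \v{S}.~Pet\v{r}\'{\i}\v{c}kov\'a, and A.~Z. Wagner, \emph{Families in posets minimizing the number of comparable pairs}, arXiv:1703.05427.

\bibitem{BaWa18}
J.~Balogh and A.~Z. Wagner, \emph{Kleitman's conjecture about families of given size minimizing the number of $k$-chains}, Adv. Math. \textbf{330} (2018), 229--252.

\bibitem{DaGaSu15}
S.~Das, W.~Gan, and B.~Sudakov, \emph{Sperner's theorem and a problem of Erd\H{o}s, Katona and Kleitman}, Combin. Probab. Comput. \textbf{24} (2015), 585--608.

\bibitem{DoGrKaSe14}
A.~P. Dove, J.~R. Griggs, R.~J. Kang, and J.-S. Sereni, \emph{Supersaturation in the Boolean lattice}, Integers \textbf{14A} (2014), Paper No.~A4.

\bibitem{Er45}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Kl68}
D.~Kleitman, \emph{A conjecture of Erd\H{o}s--Katona on commensurable pairs among subsets of an $n$-set}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, pp.~215--218.

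\bibitem{LiWu26}
Y.~Li and Y.~Wu, \emph{Proof of Frankl's conjectures on $k$-Sperner families with bounded unions}, arXiv:2612.34910.

\bibitem{Lu66}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combinatorial Theory \textbf{1} (1966), 299.

\bibitem{NoScSu18}
J.~A. Noel, A.~Scott, and B.~Sudakov, \emph{Supersaturation in posets and applications involving the container method}, J. Combin. Theory Ser. A \textbf{154} (2018), 247--284.

\bibitem{Sa19}
W.~Samotij, \emph{Subsets of posets minimising the number of chains}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7259--7274.

\bibitem{Sp28}
E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
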